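\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\newcommand{\toP}{\stackrel{\PP}{\rightarrow}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Linear Regression With Unmatched Data:\\ Exact Rates and Efficiency Without Identifiability}
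\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a response $Y$ and a covariate $X\in\RR^d$ satisfy $Y\eqd\beta_0^TX+\epsilon$ and are observed only through two separate samples of size $n$. The deconvolution least squares estimator (DLSE) is known to converge at the rate $n^{-1/2}$ when the noise is smooth and a nondegeneracy condition holds. That condition forces the set $\B$ of regression vectors compatible with the model to be finite. We remove both hypotheses. For every design satisfying Carleman's moment condition, every noise distribution and every $\beta_0$, a DLSE lies within $O_\PP(n^{-1/(2\alpha)})$ of $\B$, where $\alpha$ is a rational number determined by $\beta_0$ and the cumulants of $X$. For smooth noise we prove a matching lower bound. For almost every $\beta_0$ we have $\alpha=1$, and a one-step estimator is asymptotically normal around $\B$, even when $\B$ is a continuum. In the identifiable case it attains the semiparametric efficiency bound, which the DLSE misses under Gaussian noise. We also show that $\B$ is finite whenever the covariates are independent, have all moments and include at most one Gaussian. Extensions cover semi-supervised learning and unknown symmetric noise.
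\end{abstract}

\section{Introduction}
Let $X\in\RR^d$ be a vector of covariates and $\epsilon$ an independent noise variable. In \textit{unmatched}, or \textit{unlinked}, linear regression one postulates that
\begin{equation}\label{model}
Y\eqd\beta_0^TX+\epsilon,
\end{equation}
and one has to estimate $\beta_0$ from a sample of responses and a separate sample of covariates. No pair $(X,Y)$ is observed. This happens when two surveys of one population record different variables, or when links are erased for confidentiality.

A related problem is \textit{permuted} regression, where both samples come from the same individuals in an unknown order \citep{PWC}. Moment equations were used there by \citet{Abid} and \citet{Tsak}. The unmatched model with a monotone regression function was studied by \citet{CS}, \citet{RW}, \citet{BDD21} and \citet{DM}. It is a nonparametric deconvolution problem, with logarithmic rates under Gaussian noise.

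The linear model \eqref{model} was studied by \citet{AB}, who introduced the deconvolution least squares estimator (DLSE). Let $\B$ be the set of vectors that can replace $\beta_0$ in \eqref{model}. Their main theorem states that the DLSE is asymptotically normal at the rate $n^{-1/2}$ if $\EE\|X\|^2<\infty$ and three further conditions hold. First, $\B=\{\beta_0\}$. Second, the noise has a known, piecewise monotone density $f^\epsilon$, which is bounded and has a bounded continuous derivative. Third, the matrix
\begin{equation}\label{U}
U=\int S(y)S(y)^T\,dF^Y(y),\qquad S(y)=\EE[Xf^\epsilon(y-\beta_0^TX)],
\end{equation}
is positive definite.

The best rate result that we know of is Theorem 2 of \citet{BDD26}. It gives the rate $n^{-1/2}$ for the distance from the DLSE to $\B$, for smooth noise, when $U$ is uniformly positive definite over $\B$. This allows $\B$ to have several points, but only finitely many. It therefore excludes centered Gaussian designs with $d\ge2$, for which the simulations in that paper still indicate a parametric rate. \citet{BSS} study when $\B$ is finite. For i.i.d.\ components with all moments the answer follows from \citet{Marc}. For independent components with different distributions they treat scale families, Gamma distributions and conditions on fourth moments. \citet{BC} add a matched sample of size proportional to $n$, and prove asymptotic normality of an empirical maximum likelihood estimator for bounded covariates and exponential power noise. These results give no rate when $U$ is singular, do not say how often that happens, and are not accompanied by a bound on the best possible rate or variance.

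\textbf{Our Contribution:} Under Carleman's condition on the moments of $X$, we determine the rate of convergence at \textit{every} $\beta_0$, with no identifiability or nondegeneracy assumption. The upper bound holds for all noise distributions (Theorem~\ref{upper}), and it is sharp for smooth ones (Theorem~\ref{lower}). The rate is $n^{-1/2}$ outside the zero set of a polynomial (Theorem~\ref{generic}). We then strengthen the central limit theorem of \citet{AB}. Theorem~\ref{clt} contains their setting, needs no condition on the noise, and under Carleman's condition applies to almost every $\beta_0$, identifiable or not. Its covariance is the efficiency bound, which is never larger than theirs and differs from it under Gaussian noise (Theorem~\ref{eff}). Theorem~\ref{finite} proves finiteness of $\B$ for independent covariates, and Theorem~\ref{sym} gives rates when the noise is only known to be symmetric.

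Several ideas are borrowed. \citet{BS} used Hilbert's basis theorem and real algebraic geometry to obtain polynomial rates for families with polynomial moments, and \citet{Wat} analyses singular models through ideals. Level sets of a criterion were used for set estimation by \citet{CHT}. Slow rates caused by degeneracy are familiar from finite mixtures \citep{Chen,HN}. Our one-step estimator is a regularized generalized method of moments in the sense of \citet{CF}. The main new step is Proposition~\ref{key}, which bounds differences of cumulants \textit{linearly} by a weak distance between the convolved distributions, whatever the noise and however singular $\B$ is.

\textbf{Outline of the paper:} Section~\ref{meth} defines the criterion. The results are stated in Section~\ref{main} and applied to particular designs in Section~\ref{appl}. Section~\ref{disc} discusses their limits. The theorems are proved in Appendix~\ref{proofs}.

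\section{Methodology}\label{meth}
We observe independent i.i.d.\ samples $\{Y_i\}_{i=1}^n$ and $\{X_i\}_{i=1}^n$ from \eqref{model}. The distribution of $X$ is unknown. The distribution function $F^\epsilon$ of the noise is known, except in Section~\ref{unknown}. It may be discrete or heavy-tailed, and $\epsilon=0$ is allowed. Let $F^Y$ and $F_n^Y$ be the true and empirical distribution functions of the responses, and put
\[
C_\beta(y)=\EE F^\epsilon(y-\beta^TX),\qquad C_{n,\beta}(y)=\frac1n\sum_{i=1}^nF^\epsilon(y-\beta^TX_i),\qquad \B=\{\beta:C_\beta=F^Y\}.
\]
Following \citet{AB}, we measure the fit of $\beta$ by
\[
\DD_n(\beta)=\int\big(F_n^Y-C_{n,\beta}\big)^2\,d\QQ_n .
\]
Throughout, the weight $\QQ_n$ is one of the following.
\begin{itemize}
\item[(W1)] $\QQ_n=\QQ$ is a fixed probability measure with a continuous positive density on $\RR$.
\item[(W2)] $\QQ_n=F_n^Y$, and $\QQ:=F^Y$ has a continuous positive density on $\RR$.
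\end{itemize}
The first choice is always available. The second gives the original DLSE, and its condition holds whenever $f^\epsilon$ is bounded, continuous and positive.

We call DLSE any $\hat\beta_n$ with $\DD_n(\hat\beta_n)\le\inf_{\RR^d}\DD_n+1/n$. We also use the level sets
\[
\mathcal C_n(t)=\{\beta\in\RR^d:\DD_n(\beta)\le t/n\}.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \citep{Mas}, applied to the $Y_i$ and to the $\beta_0^TX_i$, gives
\begin{equation}\label{cover}
\PP\big(\beta_0\in\mathcal C_n(2\log(4/\eta))\big)\ge1-\eta
\end{equation}
for all $n$ and $\eta\in(0,1)$. The level sets are thus confidence sets in finite samples.

\section{Main Result}\label{main}
\textbf{Notation and Definition.} We write $\rho(\beta)=\dist(\beta,\B)$ for the Euclidean distance to $\B$, and $M^+$ for the Moore--Penrose inverse of a matrix $M$. The class $C_c^\infty$ consists of the smooth compactly supported functions on $\RR$, and $C_b^1$ of the bounded functions with a bounded continuous derivative. Estimators are taken to be measurable. Our condition on the design is
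\begin{itemize}
\item[(C)] $\EE[XX^T]$ is nonsingular, and $M_k=\EE(1+\|X\|)^k$ satisfies $\sum_{k\ge1}M_k^{-1/k}=\infty$.
\end{itemize}
The second part is Carleman's condition. It holds if $\EE e^{a\|X\|}<\infty$ for some $a>0$. The components of $X$ may be dependent or discrete. Let $\kappa_k(\beta)$ be the $k$-th cumulant of $\beta^TX$, a homogeneous polynomial of degree $k$ in $\beta$.

\subsection{The Rate of the Deconvolution Least Squares Estimator}
The first lemma defines the exponent that governs the problem.

\begin{lemma}\label{alg}
Assume (C). There is an integer $N\ge2$ such that every polynomial $\kappa_k(\beta)-\kappa_k(\beta')$ lies in the ideal of $\RR[\beta,\beta']$ generated by those with $k\le N$. Put $\kappa=(\kappa_1,\dots,\kappa_N)$ and $p=\kappa-\kappa(\beta_0)$. For every noise distribution, $\B$ is the compact set $\{p=0\}$. Moreover, there is a rational number $\alpha\ge1$ such that
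\[
\min\{\|p(\beta)\|:\rho(\beta)=s\}\asymp s^\alpha\qquad\text{as }s\downarrow0.
\]
\end{lemma}

The number $\alpha$ is the {\L}ojasiewicz exponent of $p$. It depends only on $\beta_0$ and the distribution of $X$.

\begin{theorem}\label{upper}
Assume (C). For every noise distribution and every $\beta_0\in\RR^d$,
\[
\rho(\hat\beta_n)=O_\PP\big(n^{-1/(2\alpha)}\big),\qquad\text{and}\qquad \kappa_k(\hat\beta_n)-\kappa_k(\beta_0)=O_\PP(n^{-1/2})\ \text{ for each }k.
\]
If $1\le t_n=o(n)$, then $\sup_{\beta\in\mathcal C_n(t_n)}\rho(\beta)=O_\PP((t_n/n)^{1/(2\alpha)})$. Also, the Wasserstein distance $W_1$ between the empirical distribution of the $\hat\beta_n^TX_i$ and the distribution of $\beta_0^TX$ is $O_\PP(n^{-1/(2\alpha)})$.
\end{theorem}

The estimator uses neither $N$ nor $\alpha$. The next theorem shows that the exponent is sharp at every $\beta_0$, even if the distribution of $X$ is known. Let $\PP_\beta$ be the distribution of the data when the regression vector is $\beta$.

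\begin{theorem}\label{lower}
Assume (C), and let $\epsilon$ have a positive smooth density $f$ with $\int(f^{(l)})^2/f<\infty$ for all $l\ge1$. For every $\beta_0$ and $\eta\in(0,1)$ there are $c>0$ and vectors $\beta_n$ such that, for large $n$,
\[
\rho(\beta_n)\ge cn^{-1/(2\alpha)}\qquad\text{and}\qquad\|\PP_{\beta_n}-\PP_{\beta_0}\|_{TV}\le\eta.
\]
Hence any confidence set with coverage at least $1-\eta$ at every $\beta$ contains, with $\PP_{\beta_0}$-probability at least $1-2\eta$, a point at distance at least $cn^{-1/(2\alpha)}$ from $\B$.
\end{theorem}

Gaussian, logistic and Student noise satisfy this hypothesis. For such noise the confidence sets \eqref{cover} shrink to $\B$ at the best possible rate, simultaneously for all $\beta_0$.

We next show that the parametric rate is the rule. Let $r$ be the largest rank of the Jacobian $D\kappa$ on $\RR^d$. We call $\beta_0$ \textit{regular} if $D\kappa$ has rank $r$ at every point of $\B$.

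\begin{theorem}\label{generic}
Assume (C). There is a nonzero polynomial on $\RR^d$, depending only on the distribution of $X$, outside whose zero set every $\beta_0$ is regular. If $\beta_0$ is regular, then $\alpha=1$ and $\B$ is a compact smooth manifold of dimension $d-r$.
\end{theorem}

For independent covariates, only Gaussian components can make $\B$ infinite. No exceptional set of $\beta_0$ is needed here.

\begin{theorem}\label{finite}
Let the components of $X$ be independent with moments of all orders. Suppose that at most one of them is a nondegenerate Gaussian, at most one is constant, and none is identically zero. Then $\B$ is finite for every $\beta_0$ and every noise distribution. In particular, $r=d$ if (C) also holds.
\end{theorem}

Two centered Gaussian components, with coefficients not both zero, put an ellipse in $\B$. The restriction on Gaussian components therefore cannot be dropped.

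\subsection{An Efficient Estimator}
For $b\in\B$ and $g\in C_b^1$, comparing the averages of $g$ in the two samples gives an estimating equation. Its slope and variance are
\[
\dot g=\EE[Xg'(b^TX+\epsilon)],\qquad v(g)=\var g(Y)+\var\EE[g(b^TX+\epsilon)\mid X].
\]
The space $\mathcal E_b=\{\dot g:g\in C_b^1\}$ consists of the directions that are identified to first order at $b$. We show in the appendix that there is a positive semi-definite matrix $\Omega_b$, with range in $\mathcal E_b$, such that
\begin{equation}\label{Omega}
c^T\Omega_bc=\inf\{v(g):g\in C_b^1,\ \dot g=c\},\qquad c\in\mathcal E_b.
\end{equation}
We construct an estimator with this covariance under either of two conditions.
\begin{itemize}
\item[(R1)] $\EE\|X\|^2<\infty$, and $\mathcal E_b=\RR^d$ for every $b\in\B$.
\item[(R2)] Condition (C) holds and $\beta_0$ is regular.
\end{itemize}
When $f^\epsilon$ is bounded and continuous, $\mathcal E_{\beta_0}=\RR^d$ is equivalent to positive definiteness of $U$; see Section~\ref{pfeff}. Thus (R1) is implied by the hypotheses of \citet{AB} and by those of \citet[Theorem 2]{BDD26}. Under (C), condition (R2) holds for almost every $\beta_0$.

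Let $\HH$ be the real $L^2$ space of the standard normal distribution, and let $\Phi(y)\in\HH$ be the function $t\mapsto\cos ty+\sin ty$. Then $\langle\Phi(y),\Phi(y')\rangle=e^{-(y-y')^2/2}$. Put $\Phi_\beta(x)=\EE\Phi(\beta^Tx+\epsilon)$ and
\begin{gather*}
R_n(\beta)=\frac1n\sum_{i=1}^n\big(\Phi(Y_i)-\Phi_\beta(X_i)\big),\\
\Gamma_\beta h=\EE[h^TX\,\Phi'(\beta^TX+\epsilon)],\qquad V_\beta=\cov\Phi(Y)+\cov\Phi_\beta(X).
\end{gather*}
Here $\Gamma_\beta:\RR^d\to\HH$ and $V_\beta:\HH\to\HH$. Replacing the distributions of $X$ and $Y$ by the empirical ones gives $\Gamma_{n,\beta}$ and $V_{n,\beta}$.

Fix an \textit{anchor} $z\in\RR^d$, whose role is to select a point of $\B$, and let $\tau=n^{-1/20}$. The estimator is computed in three steps.
\begin{enumerate}
\item Choose $\tilde\beta_n\in\mathcal C_n(\log n)$ with $\|\tilde\beta_n-z\|\le\dist(z,\mathcal C_n(\log n))+1/n$. If the set is empty, take $\tilde\beta_n=z$.
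\item Put $\hat\Gamma=\Gamma_{n,\tilde\beta_n}$ and $\hat W=(V_{n,\tilde\beta_n}+\tau I)^{-1}$. Let $\hat\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\hat\Gamma^*\hat\Gamma$ with eigenvalue above $\tau$.
\item Put $\hat\Omega_n=(\hat\Pi\hat\Gamma^*\hat W\hat\Gamma\hat\Pi)^+$ and $\beta_n^\star=\tilde\beta_n+\hat\Omega_n\hat\Gamma^*\hat WR_n(\tilde\beta_n)$.
\end{enumerate}

\begin{theorem}\label{clt}
Assume (R1) or (R2), and let the noise distribution be arbitrary. For Lebesgue-almost every $z$, and for every $z$ if $|\B|=1$, the following holds. The set $\B$ has a unique point $b$ nearest to $z$. If $b_n$ is a point of $\B$ nearest to $\tilde\beta_n$, then $b_n\toP b$, $\hat\Omega_n\toP\Omega_b$, and
\[
\sqrt n\,(\beta_n^\star-b_n)\tod\mathcal N(0,\Omega_b).
\]
If $\B$ is finite, as it is under (R1), then $b_n$ can be replaced by $b$.
\end{theorem}

Under (R2), $\mathcal E_b$ is the normal space of $\B$ at $b$, so the theorem describes the fluctuation of $\beta_n^\star$ across $\B$.

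To identify $\Omega_b$ as an efficiency bound, suppose that $\epsilon$ has an absolutely continuous density $f$ with finite Fisher information. Let $Y^\circ=b^TX+\epsilon$. Define a score function and a Markov operator by
\[
\ell(y)=-\EE\Big[X\frac{f'}{f}(\epsilon)\,\Big|\,Y^\circ=y\Big],\qquad Kg(y)=\EE\big[\,\EE[g(Y^\circ)\mid X]\,\big|\,Y^\circ=y\big],
\]
and put $\psi=(I+K)^{-1}\ell$ and $J=\EE[\ell(Y)\psi(Y)^T]$. The operator $K$ accounts for not knowing the distribution of $X$. Information operators of this type also occur in other models that combine direct and indirect samples \citep{vdV94}.

\begin{theorem}\label{eff}
(a) In the setting of Theorem~\ref{clt}, let the noise have finite Fisher information. Then $J$ is the efficient information for $\beta$ at $b$ when the distribution of $X$ is unknown, and $\Omega_b=J^+$. Under (R1), $\beta_n^\star$ is a regular and semiparametrically efficient estimator of $b$.

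(b) Under the hypotheses of the central limit theorem of \citet{AB}, let $\Omega^{\mathrm{DLSE}}$ be the covariance of its limit. Then $\Omega^{\mathrm{DLSE}}-\Omega_{\beta_0}$ is positive semi-definite. It is nonzero whenever $\epsilon\sim\mathcal N(0,\sigma^2)$, $X$ has all moments and $\beta_0\ne0$.
\end{theorem}

\subsection{Application to Semi-supervised Learning}
In their analysis of power plant data, \citet{AB} suggested using a small matched sample to choose among the clusters of the DLSE. Taking the anchor to be the least squares estimator from $m$ matched pairs makes this precise.

\begin{corollary}\label{semi}
Assume (R1) or (R2). Let $m=m_n\to\infty$, and let $z_m$ be any estimator with $z_m-\beta_0=O_\PP(m^{-1/2})$. Use the anchor $z_m$ and $\tau=\min(m,n)^{-1/20}$. Then the three limits in Theorem~\ref{clt} hold with $b=\beta_0$. In particular, if $\B$ is finite, then $\sqrt n(\beta_n^\star-\beta_0)\tod\mathcal N(0,\Omega_{\beta_0})$.
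\end{corollary}

Thus, for a design as in Theorem~\ref{finite} that satisfies (C), almost every $\beta_0$ is estimable at the rate $n^{-1/2}$, however slowly $m$ grows. The limit theorem of \citet{BC} requires $m$ to be proportional to $n$.

\subsection{Application to Unknown Noise}\label{unknown}
Suppose first that $Y\eqd\mu_0+\beta_0^TX+\sigma_0\epsilon$ with $\mu_0$ and $\sigma_0$ unknown. Append to each $X_i$ the constant $1$ and a simulated copy of $\epsilon$. This gives model \eqref{model} in dimension $d+2$ with zero noise. If the enlarged design satisfies (C), then Theorems~\ref{upper}, \ref{generic} and~\ref{clt} apply to $(\beta_0,\mu_0,\sigma_0)$ with the weight (W1).

Now suppose only that $\epsilon$ is symmetric about $0$. Symmetry was used for deconvolution by \citet{DH}, and for errors-in-variables regression by \citet{NBP}, who note its link with odd cumulants. In our setting, $Y-\beta_0^TX$ is symmetric when $X$ is drawn independently of $Y$. Let
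\[
H_{n,\beta}(y)=\frac1{n^2}\sum_{i,j=1}^n\big(\one\{Y_j-\beta^TX_i\le y\}-\one\{\beta^TX_i-Y_j\le y\}\big).
\]
With $\QQ$ as in (W1), let $\check\beta_n$ minimize $\int H_{n,\beta}^2\,d\QQ$, up to $1/n$, over a closed ball $\mathcal K$ that contains $\beta_0$. Put $\B^{\mathrm{odd}}=\{\beta:\kappa_k(\beta)=\kappa_k(\beta_0)\text{ for all odd }k\}$.

\begin{theorem}\label{sym}
Assume (C). There is $\alpha'\ge1$, depending only on $\beta_0$, $\mathcal K$ and the distribution of $X$, such that $\dist(\check\beta_n,\B^{\mathrm{odd}})=O_\PP(n^{-1/(2\alpha')})$ for every symmetric noise distribution. For $\beta_0$ outside the zero set of a nonzero polynomial, one can take $\alpha'=1$.
\end{theorem}

This is informative only for skewed designs, since $\B^{\mathrm{odd}}=\RR^d$ if $X\eqd-X$.

\section{Applications to Particular Designs}\label{appl}
The first three examples cover the designs simulated by \citet{AB}. The last two show that $\alpha$ is unbounded and that Carleman's condition cannot be omitted.

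\begin{example}
Let $X^1\sim\mathcal N(1,1)$ and $X^2\sim\mathrm{Exp}(1)$ be independent. Then $\kappa_1=\beta_1+\beta_2$ and $\kappa_3=2\beta_2^3$, so $\B=\B^{\mathrm{odd}}=\{\beta_0\}$. If $\beta_{0,2}\neq0$, these two cumulants have a nonsingular Jacobian at $\beta_0$. Then $\beta_0$ is regular, and the proof of Theorem~\ref{sym} gives $\alpha'=1$. So $\beta_0$ is estimable at the rate $n^{-1/2}$ under any unknown symmetric noise, including Cauchy noise.
\end{example}

\begin{example}
Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma$ nonsingular. The only nonzero cumulant is $\beta^T\Sigma\beta$, so $r=1$ and every $\beta_0\ne0$ is regular. The DLSE is within $O_\PP(n^{-1/2})$ of the ellipsoid $\B$, and $\hat\beta_n^T\Sigma\hat\beta_n$ converges to $\theta=\beta_0^T\Sigma\beta_0$ at the same rate. This rate was left open by \citet{AB}. Theorem~\ref{upper} also gives the Wasserstein rate seen in the Gaussian simulations of \citet{BDD26}.

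If $\epsilon\sim\mathcal N(0,\sigma^2)$ and $s^2=\theta+\sigma^2$, then $\ell(y)=\Sigma b\,(y^2-s^2)/s^4$ and $K\ell=(\theta^2/s^4)\ell$. Hence $J=2\Sigma bb^T\Sigma/(s^4+\theta^2)$, and
\[
\sqrt n\big(\beta_n^{\star T}\Sigma\beta_n^\star-\theta\big)\tod\mathcal N\big(0,2(s^4+\theta^2)\big).
\]
\end{example}

\begin{example}
Let the components of $X$ be i.i.d.\ Gamma, with $d\ge2$. Each $\kappa_k$ is a nonzero multiple of $\sum_i\beta_i^k$, so $\B$ consists of the permutations of $\beta_0$. If the entries of $\beta_0$ are distinct, a Vandermonde determinant shows that $\beta_0$ is regular.

If two entries agree, say the first two, then $\alpha=2$. Indeed, $p=O(s^2)$ along $\beta_0+s(1,-1,0,\dots,0)$, so $\alpha\ge2$. Conversely, let $P(x)=\prod_a(x-a)^2$, where $a$ runs over the distinct entries of $\beta_0$. Then $\sum_iP(\beta_i)$ is a linear combination of the $\kappa_k(\beta)-\kappa_k(\beta_0)$, and it is at least $c\rho(\beta)^2$ near $\B$. So $\alpha\le2$.

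With ties, the sorted DLSE therefore has error $O_\PP(n^{-1/4})$. Under Gaussian noise, no estimator of the sorted vector has error $o_\PP(n^{-1/4})$ under both $\beta_0$ and the $\beta_n$ of Theorem~\ref{lower}. This applies to $\beta_0=(1,\dots,1)$, for which $|\B|=1$. Identifiability alone does not give the parametric rate.
\end{example}

\begin{example}
Let $d=2$ and $k\ge2$. For small $a>0$, the function $e^{-\|\xi\|^2/2}+a\xi_2^{2k}e^{-\|\xi\|^2/4}$ is the characteristic function of a density with Gaussian tails. At $\beta_0=(1,0)$ the moment differences generate the same ideal as $\|\beta\|^2-1$ and $\beta_2^{2k}$. Hence $\B=\{\pm\beta_0\}$ and $\alpha=2k$.
\end{example}

\begin{example}\label{flat}
Let $d=2$, let the noise be Gaussian, and let $E\subset(0,\pi/2)$ be a Cantor set of positive measure. Choose a smooth, even, $\pi$-periodic function $\omega$ that is strictly increasing on $[0,\pi/2]$ and whose derivatives all vanish on $E$. Let $\chi\ne0$ be smooth and supported in $[1,2]$. The function $h$ with Fourier transform $\chi(\|\xi\|)\omega(\arg\xi)$ is a real Schwartz function with all moments zero. Let $X$ have density proportional to $h(x)+\sup_{\|x'\|\ge\|x\|}|h(x')|$. Then $X$ has all moments, and its covariance is a multiple of the identity.

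On a circle centered at $0$, the distribution of $\beta^TX+\epsilon$ is a nonconstant affine function of $\omega(\arg\beta)$. If $\arg\beta_0\in E$, it follows that $|\B|=4$. For any $a>0$, rotating $\beta_0$ through the angle $n^{-a}$ gives $\beta_n$ with $\rho(\beta_n)\asymp n^{-a}$ and
\[
\|\PP_{\beta_n}-\PP_{\beta_0}\|_{TV}\le Cn\,|\omega(\arg\beta_n)-\omega(\arg\beta_0)|\to0.
\]
So, for a set of $\beta_0$ of positive measure, no valid confidence set shrinks to $\B$ at a polynomial rate. Theorem~\ref{upper} fails if (C) is weakened to finiteness of all moments.
\end{example}

\section{Discussion and Future Research Directions}\label{disc}
Under (C) and smooth noise, the rate in unmatched linear regression is an algebraic property of the design and of $\beta_0$. At almost every $\beta_0$, lack of identifiability changes the target from a point to a finite set or a manifold, and leaves the rate $n^{-1/2}$ intact.

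The results have limits. They are pointwise in $\beta_0$ for fixed $d$, and the constants can deteriorate near irregular points. When $\alpha>1$ we obtain the rate but no limit distribution. The lower bound needs some smoothness of the noise, and we prove no lower bound for unknown symmetric noise. For designs that violate (C), our rates require (R1), and Example~\ref{flat} shows that some further condition is unavoidable. Finally, the criterion is not convex and our choice of $\tau$ is not optimized. We have not studied the numerical performance of $\beta_n^\star$.

\appendix
\section{Supplementary Material}\label{proofs}
Positive constants $c$ and $C$ may change from line to line. Standard facts about semialgebraic sets are taken from \citet{BCR}. Moments and cumulants are polynomials in each other, so the moment differences and the cumulant differences generate the same ideal.

\subsection{Proof of Lemma~\ref{alg}}
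Hilbert's basis theorem gives $N$. If $\beta\in\B$, the characteristic functions of $\beta^TX$ and $\beta_0^TX$ agree near $0$, where that of $\epsilon$ does not vanish. Hence $p(\beta)=0$. Conversely, if $p(\beta)=0$, then all moments agree, and Carleman's theorem gives $\beta^TX\eqd\beta_0^TX$. Since $\kappa_2+\kappa_1^2=\beta^T\EE[XX^T]\beta$, we have $\|p(\beta)\|\to\infty$ as $\|\beta\|\to\infty$. So $\B$ is compact.

For $s>0$, take the lexicographically smallest minimizer of $\|p\|$ on the nonempty compact set $\{\rho=s\}$. By the Tarski--Seidenberg theorem it is a semialgebraic function of $s$. It is bounded near $0$, so for small $s$ it is a convergent power series in $s^{1/e}$ for some integer $e\ge1$. Write it as $\gamma(s^{1/e})$, with $\gamma$ analytic at $0$ and $\gamma(0)\in\B$. If $j$ is the order of vanishing of $p\circ\gamma$ at $0$, then
\begin{equation}\label{arc}
\rho(\gamma(u))=u^e,\qquad\|p(\gamma(u))\|\asymp u^j\qquad(u\downarrow0).
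\end{equation}
Thus $\alpha=j/e$, and $\alpha\ge1$ because $p$ is locally Lipschitz. As $\|p\|$ is bounded away from zero outside any neighbourhood of $\B$, we also have
\begin{equation}\label{loj}
\|p(\beta)\|\ge c\min(1,\rho(\beta))^\alpha\qquad\text{for all }\beta\in\RR^d.
\end{equation}
\hfill$\square$

\subsection{A Comparison Inequality and Its Proof}
We use three classical theorems. Let $\mathcal F_b$ be the ring of real formal power series at $b\in\RR^d$, let $\mathfrak m$ be its maximal ideal, and let $[G]_b\in\mathcal F_b$ be the Taylor series of a smooth function $G$.
\begin{itemize}
\item \textit{Denjoy--Carleman} \citep[Theorem 1.3.8]{Hor}. For a log-convex sequence $(L_k)$, the series $\sum L_k^{-1/k}$ and $\sum L_k/L_{k+1}$ diverge together. If they diverge, then a smooth function on an interval with $|\Psi^{(k)}|\le C^{k+1}L_k$ for all $k$, whose Taylor series vanishes at one point, is identically zero.
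\item \textit{Krull's intersection theorem.} Every ideal $I$ of $\mathcal F_b$ equals $\bigcap_j(I+\mathfrak m^j)$.
\item \textit{Malgrange's theorem} \citep[Chapter VI, Section 1]{Mal}. Let $f_1,\dots,f_q$ be real analytic and $G$ smooth on $\RR^d$. If for every $b$ the series $[G]_b$ lies in the ideal generated by the $[f_i]_b$, then $G=\sum_ih_if_i$ with smooth $h_i$.
\end{itemize}

\begin{proposition}\label{key}
Assume (C). Let $\xi,\xi'$ be random vectors in $\RR^{d+1}$, independent of $\epsilon$, with $\EE(1+\|\xi\|+\|\xi'\|)^k\le C^kM_k$ for all $k$. Put $\zeta_\beta=(1,\beta^T)\xi$, $\zeta'_\beta=(1,\beta^T)\xi'$ and
\[
\mu_k(\beta)=\EE\zeta_\beta^k-\EE(\zeta_\beta')^k,\qquad G_g(\beta)=\EE g(\zeta_\beta+\epsilon)-\EE g(\zeta'_\beta+\epsilon).
\]
Let the polynomials $p=(p_1,\dots,p_N)$ generate the same ideal as the $\mu_k$, $k\ge1$. Then:
\begin{enumerate}
\item[(i)] A functional of the form $LG=\sum_{|\nu|\le j}c_\nu\partial^\nu G(b)$ vanishes on all $\mu_k$ if and only if it vanishes on all $G_g$, $g\in C_c^\infty$.
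\item[(ii)] For every $b$, the series $[G_g]_b$, $g\in C_c^\infty$, generate the same ideal $I_b$ of $\mathcal F_b$ as the $[p_i]_b$.
\item[(iii)] For every compact $\mathcal K\subset\RR^d$ there is a finite set $\mathcal G\subset C_c^\infty$ such that $\|p\|\le\max_{g\in\mathcal G}|G_g|$ on $\mathcal K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) All moments are finite, so we may differentiate under the expectations. Let $\Psi(t)$ be the value of $L$ on $\beta\mapsto\EE e^{it\zeta_\beta}-\EE e^{it\zeta'_\beta}$. Then $\Psi(0)=0$ and $\Psi^{(k)}(0)=i^kL\mu_k$. The function $\Psi$ is a finite sum of terms $t^l\EE[P(\xi,\xi')e^{it\zeta}]$, where $l\le j$, $P$ is a polynomial of degree at most $j$, and $\zeta\in\{\zeta_b,\zeta_b'\}$. So $\Psi$ has polynomial growth, and $|\Psi^{(k)}|\le C^{k+1}M_{k+j}$ on each bounded interval. The sequence $(M_k)$ is log-convex, and divergence of $\sum M_k/M_{k+1}$ is unaffected by a shift of the index. By Denjoy--Carleman, $L\mu_k=0$ for all $k$ implies $\Psi\equiv0$.

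Write $g(y)=\int\hat g(t)e^{ity}dt$, and let $\varphi_\epsilon$ be the characteristic function of $\epsilon$. Then
\[
LG_g=\int\hat g(t)\varphi_\epsilon(t)\Psi(t)\,dt,
\]
which proves one implication. Conversely, suppose that $LG_g=0$ for all $g\in C_c^\infty$. These functions are dense in the Schwartz space, so $\varphi_\epsilon\Psi\equiv0$. Hence $\Psi$ vanishes near $0$, and $L\mu_k=0$ for all $k$.

(ii) By (i) and duality in the finite-dimensional space $\mathcal F_b/\mathfrak m^{j+1}$, the images of the $[\mu_k]_b$ and of the $[G_g]_b$ in that space have the same linear span. The two ideals therefore agree modulo $\mathfrak m^{j+1}$ for every $j$. By Krull's theorem they are equal.

(iii) Fix $b$. By (ii), each $[p_i]_b$ is a finite sum $\sum_la_l[G_{g_l}]_b$ with $a_l\in\mathcal F_b$. Put $g^{(i)}=\sum_la_l(b)g_l$, where $a_l(b)$ is the constant term. Then $[p_i-G_{g^{(i)}}]_b\in\mathfrak mI_b$.

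Consider the polynomials $(\beta_u-b_u)p_w(\beta)$ for $u\le d$ and $w\le N$. At $b$ they generate $\mathfrak mI_b$. At $b'\ne b$ one of the linear factors is a unit, so they generate $I_{b'}$, which contains $[p_i-G_{g^{(i)}}]_{b'}$ by (ii). Malgrange's theorem gives smooth functions $h_{iuw}$ with
\[
p_i(\beta)-G_{g^{(i)}}(\beta)=\sum_{u,w}h_{iuw}(\beta)(\beta_u-b_u)p_w(\beta).
\]
Near $b$ the vector of right-hand sides has norm at most $\|p(\beta)\|/2$. Therefore $\|p\|\le2\sqrt N\max_i|G_{g^{(i)}}|$ near $b$. Cover $\mathcal K$ by finitely many such neighbourhoods and rescale the test functions.
\end{proof}

Except in Section~\ref{pfsym}, we take $\zeta_\beta=\beta^TX$ and $\zeta_\beta'=\beta_0^TX$. Then $p$ is as in Lemma~\ref{alg}, and
\begin{equation}\label{Gg}
G_g(\beta)=\EE g(\beta^TX+\epsilon)-\EE g(Y)=-\int g'(y)\big(C_\beta(y)-F^Y(y)\big)dy.
\end{equation}
We use \eqref{Gg} as the definition of $G_g$ when (C) is not assumed.

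\subsection{Proof of Theorem~\ref{upper}}
Let $P$ and $P_n$ be the true and empirical distributions of the covariates. Put $\Delta_n=\|F_n^Y-F^Y\|_\infty+\sup_H|P_n(H)-P(H)|$, where $H$ runs over all half-spaces. These form a VC class, so $\Delta_n=O_\PP(n^{-1/2})$ by \citet[Theorems 2.6.7 and 2.14.1]{vdVW}. Since $C_{n,\beta}(y)=\int P_n(\beta^Tx\le y-e)\,dF^\epsilon(e)$,
\begin{equation}\label{Delta}
\sup_{\beta,y}\big|(F_n^Y-C_{n,\beta})(y)-(F^Y-C_\beta)(y)\big|\le\Delta_n,\qquad\text{and so}\qquad\sup_{b\in\B}\DD_n(b)\le\Delta_n^2 .
\end{equation}

\begin{lemma}\label{crit}
Suppose that $\PP(u^TX\ne0)>0$ for all $u\ne0$. Let $\lambda:\RR^d\to[0,\infty)$ be such that on every compact set $\lambda\le\max_{g\in\mathcal G}|G_g|$ for some finite $\mathcal G\subset C_c^\infty$. Then, for some constant $C$,
\[
\min(1,\lambda(\beta))\le C\,\DD_n(\beta)^{1/2}+O_\PP(n^{-1/2})\qquad\text{uniformly in }\beta\in\RR^d.
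\]
Moreover, $\B$ is compact.
\end{lemma}

\begin{proof}
The function $u\mapsto\EE\min(1,|u^TX|)$ is continuous and positive on the unit sphere. Hence there is $c_0>0$ with $\PP(|u^TX|\ge c_0)\ge c_0$ for all unit vectors $u$. Choose $g_0\in C_c^\infty$ with $0\le g_0\le1$ and $\EE g_0(Y)\ge1-c_0/2$. Then
\[
\EE g_0(\beta^TX+\epsilon)\le1-c_0+\sup_{|x|\ge c_0\|\beta\|}\EE g_0(x+\epsilon),
\]
and the supremum tends to $0$ as $\|\beta\|\to\infty$. So $|G_{g_0}|\ge c_0/4$ outside a ball. Thus $\B$, the common zero set of the continuous functions $G_g$, is compact. Also, one finite set $\mathcal G$ satisfies $\min(1,\lambda)\le\max_{g\in\mathcal G}|G_g|$ on all of $\RR^d$.

Fix $g\in\mathcal G$, and let $w$ be $g'$ divided by the density of $\QQ$. This is a bounded function, and $G_g(\beta)=\int w(F^Y-C_\beta)\,d\QQ$. Distribution functions are mixtures of indicators of half-lines. So, under (W2), replacing $\QQ$ by $\QQ_n$ changes this integral by at most
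\[
2\sup_t\Big|\int_{[t,\infty)}w\,d(F_n^Y-F^Y)\Big|=O_\PP(n^{-1/2}),
\]
again by the VC bound. Under (W1) nothing changes. Finally, by \eqref{Delta} and the Cauchy--Schwarz inequality, $|\int w(F^Y-C_\beta)\,d\QQ_n|\le\|w\|_\infty(\DD_n(\beta)^{1/2}+\Delta_n)$.
\end{proof}

By Proposition~\ref{key}(iii), the lemma applies with $\lambda=\|p\|$. Thus $\sup_{\mathcal C_n(t_n)}\|p\|=O_\PP(\sqrt{t_n/n})$. Since $\DD_n(\hat\beta_n)\le\Delta_n^2+1/n$, we also have $\|p(\hat\beta_n)\|=O_\PP(n^{-1/2})$. The bounds on $\rho$ follow from \eqref{loj}. Each $\kappa_k-\kappa_k(\beta_0)$ lies in the ideal generated by $p$, and $\hat\beta_n=O_\PP(1)$, which gives the bound on the cumulants.

Compare $\hat\beta_n$ with a nearest point of $\B$. The Wasserstein distance is then seen to be at most
\[
\rho(\hat\beta_n)\,\frac1n\sum_{i=1}^n\|X_i\|+\int\sup_{b\in\B}\big|(P_n-P)(b^Tx\le y)\big|\,dy.
\]
Let $R=\max_{b\in\B}\|b\|$. For fixed $y$, these half-spaces or their complements lie in $\{R\|x\|\ge|y|\}$. By the VC bound with this envelope, the integrand has expectation at most $Cn^{-1/2}\PP(R\|X\|\ge|y|)^{1/2}$, which is integrable in $y$. \hfill$\square$

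\subsection{Proof of Theorem~\ref{lower}}
Let $\gamma$, $e$ and $j$ be as in \eqref{arc}, and let $q_u(y)=\EE f(y-\gamma(u)^TX)$ be the density of the response under $\gamma(u)$. All derivatives of $f$ are integrable by the Cauchy--Schwarz inequality, hence bounded. So $q_u(y)$ is smooth in $(u,y)$.

By Proposition~\ref{key}(ii) at $\gamma(0)$, the function $G_g(\gamma(u))=\int g\,(q_u-q_0)$ vanishes at $u=0$ to order at least $j$, for every $g\in C_c^\infty$. Therefore $\partial_u^iq_u|_{u=0}\equiv0$ for $1\le i<j$.

We can write $\partial_u^jq_u(y)=\sum_{l=1}^j\EE[P_{l,u}(X)f^{(l)}(y-\gamma(u)^TX)]$, where the $P_{l,u}$ are polynomials of degree at most $j$ whose coefficients are bounded for small $u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fisherj}
\int\frac{(\partial_u^jq_u)^2}{q_u}\le j\sum_{l=1}^j\EE[P_{l,u}(X)^2]\int\frac{(f^{(l)})^2}{f}\le C.
\end{equation}
Fix a small $u>0$, and put $\bar q=u^{-1}\int_0^uq_s\,ds$ and $D=u^{j-1}\int_0^u|\partial_s^jq_s|\,ds$. Taylor's formula gives $|q_s-q_0|\le D$ for $0\le s\le u$. Hence $|q_0-\bar q|\le D$ and $|q_u-\bar q|\le2D$. By the Cauchy--Schwarz inequality in $s$,
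\[
D^2\le u^{2j-1}\,\bar q\int_0^u\frac{(\partial_s^jq_s)^2}{q_s}\,ds,
\]
so $\int D^2/\bar q\le Cu^{2j}$ by \eqref{fisherj}. Using $(\sqrt q-\sqrt{\bar q})^2\le(q-\bar q)^2/\bar q$ for $q=q_0$ and $q=q_u$, we obtain $\|\sqrt{q_u}-\sqrt{q_0}\|_{L^2}\le Cu^j$.

The distribution of the covariate sample does not depend on $\beta$. Thus $\|\PP_{\gamma(u)}-\PP_{\beta_0}\|_{TV}\le C\sqrt n\,u^j$. Take $\beta_n=\gamma(u_n)$ with $C\sqrt n\,u_n^j=\eta$. Then $\rho(\beta_n)=u_n^e=cn^{-1/(2\alpha)}$. A confidence set that contains $\beta_n$ with $\PP_{\beta_n}$-probability at least $1-\eta$ contains it with $\PP_{\beta_0}$-probability at least $1-2\eta$. \hfill$\square$

\subsection{Proof of Theorem~\ref{generic}}
The argument applies to any polynomial map $\kappa$. Let $\mathcal S$ be the algebraic set where $D\kappa$ has rank below $r$. Its complement is open and dense. Partition $\mathcal S$ into finitely many smooth semialgebraic manifolds on which the restriction of $\kappa$ has constant rank. These ranks are below $r$, so $\dim\kappa(\mathcal S)<r$.

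The irregular vectors form the semialgebraic set $\kappa^{-1}(\kappa(\mathcal S))$. If it had an interior point, it would contain an open set on which $D\kappa$ has rank $r$. The image of that open set would have dimension $r$ and lie in $\kappa(\mathcal S)$, which is impossible. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial.

If $\beta_0$ is regular, the rank equals $r$ in a neighbourhood of $\B$, because it is lower semicontinuous and $r$ is its maximum. By the constant rank theorem, near each $b\in\B$ the map $\kappa$ is a linear projection of rank $r$ in suitable smooth coordinates. So $\B$ is a manifold of dimension $d-r$, and $\|p\|\ge c\rho$ near $b$. It follows that $\|p\|\ge c\rho$ on each compact set, with $c$ depending on the set. Hence $\alpha=1$. \hfill$\square$

\subsection{Proof of Theorem~\ref{finite}}
As in Lemma~\ref{alg}, $\B$ lies in the algebraic set where $\kappa_k=\kappa_k(\beta_0)$ for all $k$. This inclusion does not need (C). If that set is infinite, it has positive dimension and contains a nonconstant analytic arc $s\mapsto\beta(s)$.

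Group the nonconstant coordinates of the arc into classes $A_1,\dots,A_q$ of proportional functions. Write $\beta_i(s)=c_if_j(s)$ for $i\in A_j$, with $c_i\ne0$, and put $Z_j=\sum_{i\in A_j}c_iX^i$. Let $\kappa_{k,j}$ be the $k$-th cumulant of $Z_j$. By independence,
\begin{equation}\label{powers}
\sum_{j=1}^q\kappa_{k,j}f_j(s)^k\quad\text{is constant in $s$, for every }k.
\end{equation}

Put $f_0=1$. We claim that $f_0^k,\dots,f_q^k$ are linearly independent for all large $k$; for polynomials this is due to \citet{NS}. No two of the $f_j$ are proportional. Hence there is $s_0$ at which all are nonzero and the numbers $\lambda_j=f_j'(s_0)/f_j(s_0)$ are distinct. As $k\to\infty$,
\[
\big(f_j(s_0+l/k)/f_j(s_0)\big)^k\to e^{\lambda_jl},\qquad0\le j,l\le q.
\]
The limit is a nonsingular Vandermonde matrix, which proves the claim.

By \eqref{powers}, each $Z_j$ has only finitely many nonzero cumulants. Its characteristic function is then the exponential of a polynomial. By Marcinkiewicz's theorem $Z_j$ is Gaussian or constant, and by Cram\'er's decomposition theorem so is each $X^i$ with $i\in A_j$; see \citet{Luk} for both. Thus only the coefficients of the Gaussian and the constant component can vary along the arc. But $\kappa_2$ fixes the square of the first, and then $\kappa_1$ fixes the second. This is a contradiction. The assertion $r=d$ follows from Theorem~\ref{generic}. \hfill$\square$

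\subsection{Auxiliary Results for the Proof of Theorem~\ref{clt}}
The map $\Phi$ is smooth with bounded derivatives, and $\|\Phi\|=\|\Phi'\|=1$. For $a\in\HH$, the function $g_a=\langle a,\Phi(\cdot)\rangle$ lies in $C_b^1$, with $\dot g_a=\Gamma_b^*a$ and $v(g_a)=\langle a,V_ba\rangle$. For $0<\tau\le1$ put
\[
W=(V_b+\tau I)^{-1},\qquad\Omega^\tau=(\Gamma_b^*W\Gamma_b)^+,\qquad A_\tau=\Omega^\tau\Gamma_b^*W.
\]

\begin{lemma}\label{ridge}
Let $\EE\|X\|^2<\infty$ and $b\in\B$.
\begin{enumerate}
\item[(i)] $\mathcal E_b=\{\dot g:g\in C_c^\infty\}=\operatorname{range}\Gamma_b^*$. Under (R2) this is the normal space of $\B$ at $b$.
\item[(ii)] As $\tau\downarrow0$, both $\Omega^\tau$ and $A_\tau V_bA_\tau^*$ converge to a matrix $\Omega_b$ that satisfies \eqref{Omega}, and $\|A_\tau\|\le C\tau^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\dot g$ and $v(g)$ are continuous under bounded pointwise convergence of $g$ and $g'$. Truncation and mollification approximate any $g\in C_b^1$ in this sense by elements of $C_c^\infty$. Any $g\in C_c^\infty$ equals $\int\check g(t)(\cos ty+\sin ty)\,dt$ for a real Schwartz function $\check g$. Restricting the integral to $[-T,T]$ gives functions of the form $g_a$, which converge uniformly to $g$, together with their derivatives, as $T\to\infty$. Subspaces of $\RR^d$ are closed, so the equalities in (i) follow. Since $\dot g=\nabla G_g(b)$, Proposition~\ref{key}(i) for first-order functionals shows that, under (C), $\mathcal E_b$ is spanned by the gradients of the $\mu_k$ at $b$. As $p(b)=0$, it is also spanned by those of $p_1,\dots,p_N$. Under (R2) this span is the normal space.

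Let $c\in\mathcal E_b$ and $a_\tau=A_\tau^*c$. Then $\Gamma_b^*a_\tau=c$. If also $\Gamma_b^*a=c$, then
\[
\langle a-a_\tau,(V_b+\tau I)a_\tau\rangle=\langle a-a_\tau,\Gamma_b\Omega^\tau c\rangle=0.
\]
So $a_\tau$ minimizes $\langle a,(V_b+\tau I)a\rangle$ subject to $\Gamma_b^*a=c$, and the minimum is $c^T\Omega^\tau c$. As $\tau\downarrow0$, this decreases to $\iota(c)=\inf\{\langle a,V_ba\rangle:\Gamma_b^*a=c\}$. Moreover,
\[
\iota(c)\le\langle a_\tau,V_ba_\tau\rangle\le c^T\Omega^\tau c,\qquad\tau\|a_\tau\|^2\le c^T\Omega^1c.
\]
By polarization we get both limits and the bound on $A_\tau$, with $c^T\Omega_bc=\iota(c)$.

It remains to show that $\iota(c)\le v(g)$ for every $g\in C_b^1$ with $\dot g=c$. Take $a_i$ with $\Gamma_b^*a_i\to c$ and $v(g_{a_i})\to v(g)$. Adding $\Gamma_b(\Gamma_b^*\Gamma_b)^+(c-\Gamma_b^*a_i)$, which tends to $0$, restores the constraint.
\end{proof}

\begin{lemma}\label{pilot}
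Assume (R1) or (R2). For any anchor, fixed or random, $\rho(\tilde\beta_n)=O_\PP(\sqrt{\log n/n})$. Under (R1), $\B$ is finite. For almost every $z$, and for every $z$ if $|\B|=1$, the point $b\in\B$ nearest to $z$ is unique and $\|\tilde\beta_n-b\|=O_\PP(n^{-1/5})$.
\end{lemma}

\begin{proof}
Assume (R1). For each $b\in\B$, Lemma~\ref{ridge}(i) gives $g_1,\dots,g_d\in C_c^\infty$ with linearly independent gradients $\nabla G_{g_i}(b)$. So $\|\beta-b\|\le C\max_i|G_{g_i}(\beta)|$ near $b$, and $b$ is isolated in $\B$. At each point outside $\B$ some $G_g$ is nonzero. Also, $\mathcal E_b=\RR^d$ rules out $u^TX=0$ almost surely for $u\neq0$. Hence Lemma~\ref{crit} applies with $\lambda=\rho$, and $\B$ is finite. This gives $\sup_{\mathcal C_n(\log n)}\rho=O_\PP(\sqrt{\log n/n})$. Under (R2) the same bound follows from Theorems~\ref{upper} and~\ref{generic}. By \eqref{Delta}, $\B\subset\mathcal C_n(\log n)$ with probability tending to one, and the first claim follows.

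The Lipschitz function $\rho$ is differentiable at almost every $z$, and the nearest point $b$ is then unique. If $\B$ has positive dimension, then for almost every $z$ the function $\|\cdot-z\|^2$ has no degenerate critical point on $\B$ \citep[Theorem 6.6]{Mil}. By compactness, in both cases,
\[
\|b'-z\|^2\ge\|b-z\|^2+c\|b'-b\|^2\qquad\text{for all }b'\in\B.
\]
When $b\in\mathcal C_n(\log n)$, we have $\|b_n-z\|\le\|b-z\|+1/n+\rho(\tilde\beta_n)$. Therefore $\|b_n-b\|^2=O_\PP(\sqrt{\log n/n})$, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{clt} and Corollary~\ref{semi}}
Put $\delta=\tau^4$, so that $n^{-1/5}\le\delta\to0$. In both settings,
\begin{equation}\label{pil}
\|\tilde\beta_n-b\|+\|b_n-b\|=O_\PP(\delta),\qquad\|\tilde\beta_n-b_n\|=O_\PP(n^{-1/3}).
\end{equation}
For the theorem this is Lemma~\ref{pilot}. For the corollary, where $b=\beta_0$, we use in addition that $\|\tilde\beta_n-\beta_0\|\le2\|z_m-\beta_0\|+1/n$ when $\beta_0\in\mathcal C_n(\log n)$. If $\B$ is finite, then $b_n=b$ with probability tending to one.

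\textit{Step 1: the weights.} The map $\beta\mapsto\Gamma_{n,\beta}$ is Lipschitz with constant $Cn^{-1}\sum_i\|X_i\|^2$, and $\beta\mapsto V_{n,\beta}$ is Lipschitz with constant $Cn^{-1}\sum_i\|X_i\|$. At $b$, both are within $O_\PP(n^{-1/2})$ of their population values, by Chebyshev's inequality in Hilbert--Schmidt norm. Hence
\[
\|\hat\Gamma-\Gamma_b\|+\|V_{n,\tilde\beta_n}-V_b\|=O_\PP(\delta).
\]
Let $\Pi_b$ be the orthogonal projection onto $\mathcal E_b$. Since $\delta/\tau\to0$ and $\tau\to0$, the Weyl and Davis--Kahan inequalities give $\|\hat\Pi-\Pi_b\|=O_\PP(\delta)$. Also, $W$ and $\hat W$ lie between $I/3$ and $I/\tau$, and $\|\hat W-W\|=O_\PP(\delta/\tau^2)$. Write
\[
\hat\Omega_n=(\hat\Pi\hat\Gamma^*\hat W\hat\Gamma\hat\Pi+I-\hat\Pi)^{-1}\hat\Pi,\qquad\Omega^\tau=(\Gamma_b^*W\Gamma_b+I-\Pi_b)^{-1}\Pi_b.
\]
The second matrix in parentheses is at least $cI$, uniformly in $\tau$, and the first differs from it by $O_\PP(\delta/\tau^2)$. With $\hat A=\hat\Omega_n\hat\Gamma^*\hat W$, we get
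\begin{equation}\label{Ahat}
\|\hat\Omega_n-\Omega^\tau\|=O_\PP(\delta/\tau^2),\qquad\|\hat A-A_\tau\|=O_\PP(\delta/\tau^3)=o_\PP(1),\qquad\|\hat A\|=O_\PP(\tau^{-1/2}).
\end{equation}
In particular $\hat\Omega_n\toP\Omega_b$.

\textit{Step 2: linearization.} The derivative of $R_n$ is $-\Gamma_{n,\beta}$. By \eqref{pil},
\[
R_n(\tilde\beta_n)=R_n(b_n)-\hat\Gamma(\tilde\beta_n-b_n)+O_\PP(n^{-2/3}).
\]
Since $\hat A\hat\Gamma\hat\Pi=\hat\Pi$ and $\tau^{-1/2}\le n^{1/40}$,
\begin{equation}\label{lin}
\beta_n^\star-b_n=(I-\hat A\hat\Gamma)(I-\hat\Pi)(\tilde\beta_n-b_n)+\hat AR_n(b_n)+o_\PP(n^{-1/2}).
\end{equation}
We claim that the right-hand side equals $\hat AR_n(b)+o_\PP(n^{-1/2})$. Under (R1) this is immediate, because $\hat\Pi=I$ and $b_n=b$ with probability tending to one.

Assume (R2), and let $Z_n(\beta)=\Gamma_{n,\beta}-\Gamma_\beta$. On a cube $\mathcal K$ centered at $b$, the fundamental theorem of calculus in each coordinate gives
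\[
\sup_{\mathcal K}\|Z_n\|^2\le C\sum_{\nu\in\{0,1\}^d}\int_{\mathcal K}\|\partial^\nu Z_n\|^2.
\]
Each $\partial^\nu Z_n(\beta)$ is a centered average of i.i.d.\ terms with uniformly bounded second moments. So $\sup_{\mathcal K}\|Z_n\|=O_\PP(n^{-1/2})$. This has two consequences.

First, $\|\hat\Gamma-\Gamma_{b_n}\|=O_\PP(n^{-1/3})$. The operator $\Gamma_{b_n}$ has rank $r$, and its nonzero singular values converge in probability to those of $\Gamma_b$. Hence $\|\hat\Pi-\Pi_{b_n}\|=O_\PP(n^{-1/3})$. As $b_n$ is a nearest point, $\tilde\beta_n-b_n$ is normal to $\B$ at $b_n$, and so lies in $\mathcal E_{b_n}$. Therefore
\[
(I-\hat\Pi)(\tilde\beta_n-b_n)=(\Pi_{b_n}-\hat\Pi)(\tilde\beta_n-b_n)=O_\PP(n^{-2/3}),
\]
and the first term of \eqref{lin} is $o_\PP(n^{-1/2})$.

Second, the function $\beta\mapsto\EE R_n(\beta)$ vanishes on $\B$, and $R_n-\EE R_n$ has derivative $-Z_n$. So $\|R_n(b_n)-R_n(b)\|=O_\PP(\delta n^{-1/2})$. As $\delta\tau^{-1/2}\to0$, the claim follows.

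\textit{Step 3: the limit.} Since $\|R_n(b)\|=O_\PP(n^{-1/2})$, the claim and \eqref{Ahat} give
\begin{equation}\label{al}
\sqrt n(\beta_n^\star-b_n)=\frac1{\sqrt n}\sum_{i=1}^nA_\tau\big(\Phi(Y_i)-\Phi_b(X_i)\big)+o_\PP(1).
\end{equation}
The summands are i.i.d., centered, and bounded by $2\|A_\tau\|=o(\sqrt n)$. Their covariance $A_\tau V_bA_\tau^*$ tends to $\Omega_b$. The Lindeberg--Feller theorem completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{eff}}\label{pfeff}
(a) On centered square-integrable functions define $Tg(x)=\EE g(b^Tx+\epsilon)$. Its adjoint is $T^*a(y)=\EE[a(X)\mid Y^\circ=y]$, and $K=T^*T$. Take $h\in\RR^d$ and a bounded centered function $a$, and consider the path $s\mapsto(b+sh,(1+sa)P)$. Along it, the distribution of a matched pair is differentiable in quadratic mean, with score $-h^TX(f'/f)(\epsilon)+a(X)$. This property is inherited by marginals, whose scores are the conditional expectations \citep{LY}. So one observation $(X_i,Y_i)$, which has independent coordinates, has score
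\[
h^T\ell(Y_i)+T^*a(Y_i)+a(X_i).
\]
Now decompose
\[
\ell(Y_i)=\big[\psi(Y_i)-T\psi(X_i)\big]+\big[T^*T\psi(Y_i)+T\psi(X_i)\big].
\]
The components of the second bracket lie in the closure of the nuisance scores. The first bracket is orthogonal to every nuisance score, because $\langle\psi,T^*a\rangle=\langle T\psi,a\rangle$. It is therefore the efficient score, and its covariance is $\EE[\psi\,((I+K)\psi)^T]=J$.

For centered $g\in C_b^1$, integration by parts gives $\dot g=\EE[g(Y)\ell(Y)]$, and $v(g)=\langle g,(I+K)g\rangle$. Both formulas extend continuously to $L^2(F^Y)$, in which $C_b^1$ is dense. Hence $\ker J=\{h:h^T\ell=0\}=\mathcal E_b^\perp$. Also, the infimum in \eqref{Omega} may be taken over $L^2(F^Y)$, the constraint being restored as in Lemma~\ref{ridge}. For $c\in\mathcal E_b$, the function $g_c=c^TJ^+\psi$ satisfies the constraint, and every other feasible $g$ satisfies
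\begin{equation}\label{pyth}
v(g)=c^TJ^+c+v(g-g_c).
\end{equation}
Thus $\Omega_b=J^+$. By \eqref{pyth} and Lemma~\ref{ridge}, $v(g_{a_\tau}-g_c)\to0$ for $a_\tau=A_\tau^*c$. So \eqref{al} becomes
\[
\sqrt n(\beta_n^\star-b_n)=\frac1{\sqrt n}\sum_{i=1}^nJ^+\big(\psi(Y_i)-T\psi(X_i)\big)+o_\PP(1).
\]
Under (R1), $J$ is nonsingular and $b_n$ can be replaced by $b$. The estimator is then asymptotically linear in the efficient influence function, hence regular and efficient \citep[Lemmas 25.23 and 25.25]{vdV98}.

(b) Here $b=\beta_0$. The function $S$ in \eqref{U} is bounded, continuous and integrable, and it vanishes wherever the density $f^Y$ of $Y$ does. Moreover $\dot g=\int g'S\,dy$. So $h^TUh=0$ if and only if $h^TS\equiv0$, that is, if and only if $h\perp\mathcal E_b$. In particular (R1) holds.

Let $\phi(y)=U^{-1}\int_{-\infty}^yS\,dF^Y$ and $Z=\beta_0^TX$. The limit in \citet{AB} is
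\[
-U^{-1}\int\Big(\mathbb B_1(F^Y(y))-\int\mathbb B_2(F^Z(x))f^\epsilon(y-x)\,dx\Big)S(y)\,dF^Y(y),
\]
with independent Brownian bridges $\mathbb B_1$ and $\mathbb B_2$. The processes $\mathbb B_1\circ F^Y$ and $\mathbb B_2\circ F^Z$ have the covariances of $\one\{Y\le\cdot\}$ and $\one\{Z\le\cdot\}$. Fubini's theorem then gives $c^T\Omega^{\mathrm{DLSE}}c=v(c^T\phi)$. The function $g=c^T\phi$ lies in $C_b^1$, and $\dot g=\int(c^TU^{-1}S)Sf^Y\,dy=c$. The inequality now follows from \eqref{Omega}.

Suppose that equality holds, with $\epsilon\sim\mathcal N(0,\sigma^2)$ and all moments of $X$ finite. By \eqref{pyth}, $J^{-1}\psi$ equals the bounded function $\phi$ up to a constant. So $\ell=(I+K)\psi$ is bounded, say $|\beta_0^T\ell|\le C$. For a nonnegative polynomial $g$, Stein's identity gives
\begin{equation}\label{stein}
\big|\EE[Zg'(Y^\circ)]\big|=\big|\EE[\beta_0^T\ell(Y)g(Y)]\big|\le C\,\EE g(Y).
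\end{equation}
Let $m_k=\EE Y^k$ and $g(y)=y^{2k}$. Since $\EE[Z(Y^\circ)^{2k-1}]=m_{2k}-(2k-1)\sigma^2m_{2k-2}$, we get $m_{2k}\le2(2k-1)\sigma^2m_{2k-2}$ for $k\ge C$. Hence $Y$ is sub-Gaussian, and $\Lambda(t)=\log\EE e^{tZ}$ is finite on $\RR$. Then \eqref{stein} also holds for $g(y)=e^{ty}$, and it gives $|t\Lambda'(t)|\le C$. The nondecreasing function $\Lambda'$ thus tends to $0$ at both $\pm\infty$, so it vanishes and $Z=0$. By (R1) this forces $\beta_0=0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{sym}}\label{pfsym}
Let $X'$ be an independent copy of $X$. We apply Proposition~\ref{key} with $\zeta_\beta=\beta_0^TX-\beta^TX'$ and $\zeta'_\beta=-\zeta_\beta$. Then $\mu_k$ is zero for even $k$, and is twice the $k$-th moment of $\zeta_\beta$ for odd $k$. Every partition of a set of odd size has a block of odd size. So the odd moments and the odd cumulants of $\zeta_\beta$ generate the same ideal. These cumulants are $\kappa_k(\beta_0)-\kappa_k(\beta)$. As in Lemma~\ref{alg}, a finite set of odd indices, independent of $\beta_0$, gives a generating vector $p^{\mathrm{odd}}$. Its zero set is $\B^{\mathrm{odd}}$.

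Let $H_\beta=\EE H_{n,\beta}$. By symmetry of $\epsilon$, this is the difference of the distribution functions of $\zeta_\beta+\epsilon$ and $\zeta_\beta'+\epsilon$. Hence $H_{\beta_0}=0$ and $G_g(\beta)=-\int g'H_\beta\,dy$. Proposition~\ref{key}(iii) and the Cauchy--Schwarz inequality give $\|p^{\mathrm{odd}}(\beta)\|\le C\|H_\beta\|_{L^2(\QQ)}$ on $\mathcal K$.

Replacing first $F_n^Y$ by $F^Y$ and then $P_n$ by $P$ shows that $\sup_{\beta,y}|H_{n,\beta}(y)-H_\beta(y)|\le2\Delta_n$. Comparing $\check\beta_n$ with $\beta_0$, we get $\|H_{\check\beta_n}\|_{L^2(\QQ)}\le4\Delta_n+n^{-1/2}$. So $\|p^{\mathrm{odd}}(\check\beta_n)\|=O_\PP(n^{-1/2})$.

By the {\L}ojasiewicz inequality \citep[Section 2.6]{BCR}, there is $\alpha'\ge1$ with $\|p^{\mathrm{odd}}\|\ge c\dist(\cdot,\B^{\mathrm{odd}})^{\alpha'}$ on $\mathcal K$. The proof of Theorem~\ref{generic}, applied to the vector of odd cumulants, gives this inequality with $\alpha'=1$ for $\beta_0$ outside the zero set of a nonzero polynomial. \hfill$\square$

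\end{document}
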